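\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\re}{\mathbb R}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator*{\osc}{osc}

\title[Decay of steady 2D Navier-Stokes flows]{Sharp decay of steady solutions to the 2D Navier-Stokes equations with finite generalized Dirichlet integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study stationary Navier-Stokes flows $v$ outside a disc in the plane with $\nabla v\in L^q$. For $q>4$ we prove that the vorticity $\omega$ and $\nabla v$ are both $o(|x|^{-2/q})$, and this exponent is optimal. The exponent $1/q+1/q^2$ of Kozono, Terasawa and Wakasugi is improved for every $q>1+\sqrt2$. The main step needs no integrability: if $\omega$ tends to zero and has zeros arbitrarily far away, then $\omega=O(|x|^{-1/2})$. In the classical case $q=2$, we improve the estimate $\omega=o(|x|^{-3/4})$ of Gilbarg and Weinberger to $\omega=o(|x|^{-4/5})$.
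\end{abstract}

\maketitle

\section{Introduction}

Let $(v,p)$ be a smooth solution of the stationary Navier-Stokes equations
\begin{equation}\label{sns}
-\Delta v+(v\cdot\nabla)v+\nabla p=0,\qquad \diver v=0
\end{equation}
in the exterior domain $\{x\in\re^2;\ r=|x|>r_0\}$. No boundary condition is imposed. We ask how fast the vorticity $\omega=\partial_1v_2-\partial_2v_1$ and $\nabla v$ must decay if
\begin{equation}\label{Lq}
\int_{r>r_0}|\nabla v|^q\,dx<\infty\quad\mbox{for some } q\in[2,\infty).
\end{equation}
All limits as $r\to\infty$ are uniform in the angular variable.

For $q=2$, Gilbarg--Weinberger \cite{GW} showed that $p$ has a finite limit at infinity and that $\omega=o(r^{-3/4})$ if $v$ is bounded. Building on Amick \cite{Am}, Korobkov--Pileckas--Russo \cite{KPR19,KPR20} proved that $v$ is always bounded and tends to a constant vector $v_\infty$. For $q>2$, Kozono--Terasawa--Wakasugi \cite{KTW22} obtained $v=o(r^{1-2/q})$ and
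\begin{equation}\label{old}
\omega=o(r^{-(1/q+1/q^2)}),\qquad \nabla v=o(r^{-(1/q+1/q^2)}\log r).
\end{equation}
The rate suggested by \eqref{Lq} is $o(r^{-2/q})$. In \cite{KTW21,KTW24} the same authors reached this rate for linear elliptic equations whose drift is $O(r^{-1})$. In the class \eqref{Lq}, however, the drift $v$ of the vorticity equation may even be unbounded.

Our first result shows that the rate $o(r^{-2/q})$ nevertheless holds when $q>4$.

\begin{theorem}\label{thm1}
Let $v$ be a smooth solution of \eqref{sns} satisfying \eqref{Lq}.
\begin{itemize}
\item[(i)] If $4<q<\infty$, then
\begin{equation}\label{sharp}
|\omega|+|\nabla v|=o(r^{-2/q})\quad(r\to\infty).
\end{equation}
\item[(ii)] If $3<q\le4$, then $\omega=O(r^{-1/2})$ and $\nabla v=O(r^{-1/2}\log r)$.
\item[(iii)] If $2<q\le3$, then $\omega=o(r^{-2/(q+1)})$ and $\nabla v=o(r^{-2/(q+1)}\log r)$.
\item[(iv)] If $\omega\ne0$ for all large $r$, then \eqref{sharp} holds for every $q>2$.
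\end{itemize}
\end{theorem}

\begin{remark}\label{rem1}
(i) For $0<a<1$, Hamel's flow \cite{Ha}
\[
v=-a\,r^{-1}e_r+r^{1-a}e_\theta,\qquad \omega=(2-a)r^{-a},
\]
solves \eqref{sns} with a radial pressure. It satisfies \eqref{Lq} exactly when $a>2/q$. Hence the exponent in Theorem \ref{thm1} is optimal for every $q\ge4$, and in (iv) for every $q>2$.

(ii) Theorem \ref{thm1} improves \eqref{old} for all $q>1+\sqrt2$. For $2<q\le4$ we do not know whether \eqref{sharp} holds when $\omega$ changes sign near infinity. For such solutions and $2<q\le1+\sqrt2$, we do not improve \eqref{old}.
\end{remark}

Theorem \ref{thm1} rests on the following alternative, in which neither \eqref{Lq} nor any growth condition on $v$ is assumed. The flux $\Phi=\int_{|x|=r}v\cdot e_r\,ds$ is independent of $r$.

\begin{theorem}\label{thm2}
Let $v$ be a smooth solution of \eqref{sns} with $\omega\to0$ as $r\to\infty$.
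\begin{itemize}
\item[(A)] If $\omega$ has zeros at arbitrarily large distances, then $\omega=O(r^{-1/2})$.
\item[(B)] Otherwise $\Phi<0$, and there is $c>0$ such that for all large $R$,
\begin{equation}\label{harnack}
cR^{\Phi/2\pi}\le\max_{R\le|x|\le3R}|\omega|\le e^{16\pi|\Phi|}\min_{R\le|x|\le3R}|\omega|.
\end{equation}
\end{itemize}
\end{theorem}

Thus decay slower than $r^{-1/2}$ can only be caused by suction.

\begin{corollary}\label{cor}
Assume \eqref{Lq} and $\Phi\ge-4\pi/q$. Then $\omega=O(r^{-1/2})$ and $\nabla v=O(r^{-1/2}\log r)$. In particular, this holds for flows past a body with the no-slip condition, however large $q$ is.
\end{corollary}

Hamel's flows show that the threshold $-4\pi/q$ is sharp for $q>4$.

Next, we turn to solutions with finite Dirichlet integral.

\begin{theorem}\label{thm3}
Let $v$ be a smooth solution of \eqref{sns} satisfying \eqref{Lq} with $q=2$. Then
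\[
\omega=o(r^{-4/5}),\qquad \nabla v=o(r^{-4/5}\log r)\quad(r\to\infty).
\]
\end{theorem}

\begin{remark}
(i) When $v_\infty\neq0$, precise wake asymptotics are known; see \cite{Sa,GuWi}. The point of Theorem \ref{thm3} is the case $v_\infty=0$, where $3/4$ was, to our knowledge, the best general exponent. We do not claim that $4/5$ is optimal.

(ii) The function $\gamma$ in Lemma \ref{lem_amick} and its monotonicity are due to Amick \cite{Am}. The splitting into the cases (A) and (B), and the use of $\gamma$ when $\Phi\ne0$, come from \cite{KPR19}. That paper also proves $\omega=o(r^{-1})$ in case (B) for $q=2$. Our Lemmas \ref{lem_flux} and \ref{lem_B} adapt the level set arguments of \cite{KPR19,KTW24}, and the use of level sets of the Bernoulli function goes back to \cite{Am}. The new ingredients are Lemmas \ref{lem_A}, \ref{lem_dini} and \ref{lem_area}.
\end{remark}

\section{Proof of Theorems \ref{thm1} and \ref{thm2}}

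\subsection{Proof of the estimate of the vorticity and Theorem \ref{thm2}}

In this subsection we assume only that $\omega\to0$, unless \eqref{Lq} is mentioned. By the results quoted above, \eqref{Lq} implies $\omega\to0$.

Fix $r_1>r_0$ and put $\Omega=\{|x|\ge r_1\}$ and $S=\partial\Omega$. Level sets are taken in $\Omega$. The constants $C,c>0$ may depend on the solution. We write $a^\perp=(-a_2,a_1)$ and $v_r=v\cdot e_r$.

Let $H=p+|v|^2/2$ be the Bernoulli function, and let $\psi$ be a local stream function, so that $v=\nabla^\perp\psi$ and $\Delta\psi=\omega$. Then \eqref{sns} takes the two equivalent forms
\begin{equation}\label{basic}
\nabla H=\nabla^\perp\omega+\omega\nabla\psi,\qquad \omega v=\nabla\omega+\nabla^\perp H.
\end{equation}
With $L=\Delta-v\cdot\nabla$, it follows that
\begin{equation}\label{L}
L\omega=0,\qquad L\psi=\omega,\qquad LH=\omega^2.
\end{equation}
By the maximum principle, $M(r):=\max_{|x|=r}|\omega|=\sup_{|x|\ge r}|\omega|$. Reflecting the flow in the $x_1$-axis reverses the sign of $\omega$ and preserves $\Phi$. It therefore suffices to estimate $\omega$ where it is positive.

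\begin{lemma}\label{lem_flux}
For almost every $t>0$,
\begin{equation}\label{flux}
\int_{\{\omega=t\}}|\nabla\omega|\,ds=\int_{S\cap\{\omega>t\}}\big((\omega-t)v_r-\partial_r\omega\big)\,ds.
\end{equation}
Consequently, for all $t>0$,
\begin{equation}\label{energy}
\int_{\{0<\omega<t\}}|\nabla\omega|^2\,dx\le Ct.
\end{equation}
\end{lemma}

\begin{proof}
By Sard's theorem, almost every $t$ is a regular value of both $\omega$ and $\omega|_S$. For such $t$, integrating $\diver(\nabla\omega-(\omega-t)v)=0$ over the bounded set $\{\omega>t\}$ gives \eqref{flux}. Its right-hand side is bounded uniformly in $t$, so the coarea formula gives \eqref{energy}.
\end{proof}

We first treat case (A).

\begin{lemma}\label{lem_amick}
In case {\rm(A)}, no closed curve in $W=\{\omega>0\}$ winds around the origin. Moreover, there are a single-valued stream function $\psi$ on $W$ and a constant $G$ such that $\gamma:=H-\omega\psi$ satisfies
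\[
|\gamma|\le G\quad\mbox{and}\quad H\le G\quad\mbox{in }W.
\]
\end{lemma}

\begin{proof}
Suppose that a closed curve in $W$ has nonzero winding number. The unbounded component of its complement lies in $\Omega$, and the strong maximum principle gives $\omega>0$ there. This contradicts (A). Hence $\psi$ is single-valued on $W$.

By the maximum principle, each component of $W$ meets $S$. We normalize $\psi$ to vanish at one point of $S$ in each component. Two points of $S$ in the same component can be joined in $W$ by a simple arc which meets $S$ only at its ends. Such an arc is homotopic in $\Omega$ to one of the two arcs of $S$ between these points. Therefore $|\psi|\le\int_S|v|\,ds$ on $W\cap S$, and we may choose $G$ with
\[
|H|+\omega|\psi|\le G\quad\mbox{on }W\cap S.
\]

Let $t>0$ be a regular value of $\omega$ and $\omega|_S$. A closed component of $\{\omega=t\}$ would bound a domain in $\Omega$, on which $\omega\equiv t$; this is impossible. So $\{\omega=t\}$ consists of arcs with both ends on $S$. By \eqref{basic},
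\begin{equation}\label{gamma}
\nabla\gamma=\nabla^\perp\omega-\psi\nabla\omega,
\end{equation}
and thus $\gamma$ is monotone along each arc. This gives $|\gamma|\le G$ on $\{\omega=t\}$. By unique continuation, $\omega$ is not constant on any open subset of $W$. Hence the regular level sets are dense in $W$, and $|\gamma|\le G$ in $W$.

Finally, $L(H-t\psi)=\omega(\omega-t)\ge0$ in the bounded set $\{\omega>t\}$. On its boundary we have $H-t\psi\le G$, because $H-t\psi=\gamma$ where $\omega=t$. Thus $H-t\psi\le G$ in $\{\omega>t\}$. Letting $t\to0$ at a fixed point of $W$, we obtain $H\le G$.
\end{proof}

The next lemma is the key to Theorem \ref{thm1}. The idea is that $\log\omega$ is, up to a bounded correction, nearly constant where $-H$ is large. The remaining region, in which $\omega$ must vary, has small area.

\begin{lemma}\label{lem_A}
In case {\rm(A)} we have $\omega=O(r^{-1/2})$. If in addition \eqref{Lq} holds, then $\omega=o(r^{-2/(q+1)})$.
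\end{lemma}

\begin{proof}
Let $|x_0|=R>r_1+1$ and $\omega(x_0)=e^2t>0$; note that $t\le C$. Every circle $|x|=r$ with $r_1<r<R$ contains a point where $\omega\ge e^2t$, by the maximum principle. It also contains a point where $\omega\le0$, by Lemma \ref{lem_amick}. We put
\[
E=\{e^{-2}t<\omega<e^2t,\ |x|>r_1+1\},\qquad h=2G+1-H,
\]
so that $h\ge G+1$ in $W$.

By \eqref{basic}, $\omega^{-1}\nabla H=\nabla^\perp\log\omega+\nabla\psi$ in $W$. Hence
\[
-\diver(\omega^{-1}\nabla h)=\omega\quad\mbox{in }W.
\]
Let $\zeta=\eta(x)\chi(\log(\omega/t))$. Here $\chi\in C_0^\infty(-3,3)$ equals $1$ on $[-2,2]$, and $\eta$ is a fixed cut-off function which vanishes near $S$ and equals $1$ for $|x|\ge r_1+1$. Then $\zeta$ has compact support in the interior of $W$, and \eqref{energy} gives $\int|\nabla\zeta|^2\,dx\le C/t$. Testing the last equation with $\zeta^2/h$ and using Young's inequality, we find
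\[
\int\zeta^2\Big(\frac{\omega}{h}+\frac{|\nabla h|^2}{2\omega h^2}\Big)dx\le2\int\frac{|\nabla\zeta|^2}{\omega}\,dx\le\frac{C}{t^2}.
\]
Together with \eqref{energy}, this yields
\begin{equation}\label{barta}
\int_E\frac{dx}{h}\le\frac C{t^3},\qquad
\int_E\Big(\frac{|\nabla h|^2}{h^2}+|\nabla\log\omega|^2\Big)dx\le\frac Ct.
\end{equation}

Now define in $W$
\[
\Theta=\log\omega-\frac\gamma h,\qquad\mbox{so that}\quad|\Theta-\log\omega|\le1.
\]
Since $\omega\psi=H-\gamma=(2G+1-\gamma)-h$, the identity \eqref{gamma} becomes
\[
\nabla\gamma=\omega\nabla^\perp\log\omega+h\nabla\log\omega-(2G+1-\gamma)\nabla\log\omega.
\]
The term $h\nabla\log\omega$ cancels in $\nabla\Theta$, and we obtain
\[
\nabla\Theta=\frac1h\Big((2G+1-\gamma)\nabla\log\omega-\omega\nabla^\perp\log\omega+\gamma\frac{\nabla h}{h}\Big).
\]
Since $\gamma$ and $\omega$ are bounded and $h\ge1$, the Schwarz inequality and \eqref{barta} give
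\[
\int_E|\nabla\Theta|\,dx\le Ct^{-3/2}t^{-1/2}=Ct^{-2}.
\]
On the other hand, each circle $|x|=r$ with $r_1+1<r<R$ contains an arc in $E$ along which $\log\omega$ changes by $4$. Along this arc $\Theta$ changes by at least $2$. Therefore $2(R-r_1-1)\le Ct^{-2}$, which is the first assertion.

For the second assertion, let $R$ be large and $E'=E\cap\{R/2<|x|<R\}$. The same arcs and \eqref{energy} give
\[
tR\le C\int_{E'}|\nabla\omega|\,dx\le C|E'|^{1/2}t^{1/2}.
\]
Hence $t^{q+1}R^2\le Ct^q|E'|\le C\int_{|x|>R/2}|\omega|^q\,dx$, which tends to $0$ as $R\to\infty$.
\end{proof}

\begin{lemma}\label{lem_B}
In case {\rm(B)} we have $\Phi<0$ and \eqref{harnack}. Moreover, with $A_R=\{R\le|x|\le3R\}$,
\begin{equation}\label{H1}
\int_{A_R}|\nabla\omega|^2\,dx\le C\min_{A_R}\omega^2\quad\mbox{for all large }R.
\end{equation}
\end{lemma}

\begin{proof}
Enlarging $r_1$, we may assume that $\omega>0$ in $\Omega$. Let $m_0=\min_S\omega$. By \eqref{basic} and the single-valuedness of $H$, we have $\int_S(\omega v_r-\partial_r\omega)\,ds=0$. So for almost every $t\in(0,m_0)$, the identity \eqref{flux} reads $\int_{\{\omega=t\}}|\nabla\omega|\,ds=-\Phi t$. Hence $\Phi<0$, and $u=\log\omega$ satisfies
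\begin{equation}\label{logenergy}
\int_{\{a<u<b\}}|\nabla u|^2\,dx=|\Phi|(b-a)\qquad(a<b\le\log m_0).
\end{equation}

Let $R$ be so large that $M(R)<m_0$, and take $a=\min_{A_R}u$, $b=\max_{A_R}u$. For almost every $s\in(a,b)$, the set $\{u=s\}$ contains a closed curve through a point $x\in A_R$. By the maximum principle this curve surrounds the origin. It must therefore leave the disc $B_R(x)$, and its length in $\{|x|\le4R\}$ is at least $R$. The coarea formula, the Schwarz inequality and \eqref{logenergy} give
\[
R(b-a)\le\big(16\pi R^2|\Phi|(b-a)\big)^{1/2}.
\]
Thus $b-a\le16\pi|\Phi|$. This is the second inequality in \eqref{harnack}, and \eqref{H1} now follows from \eqref{logenergy}.

Next take $a=\log M(R)$ and $b=\log m_0$. On every ray, $u$ crosses the interval $(a,b)$ between $r=r_1$ and $r=R$. By the Schwarz inequality in $r$ and \eqref{logenergy},
\[
2\pi(b-a)^2\le|\Phi|(b-a)\log(R/r_1).
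\]
This means $M(R)\ge m_0(R/r_1)^{\Phi/2\pi}$.
\end{proof}

Lemmas \ref{lem_A} and \ref{lem_B} prove Theorem \ref{thm2}. If \eqref{Lq} holds in case (B), then \eqref{harnack} gives
\begin{equation}\label{Bdecay}
M(R)\le CR^{-2/q}\|\omega\|_{L^q(A_R)}=o(R^{-2/q}).
\end{equation}
This and Lemma \ref{lem_A} yield all the estimates of $\omega$ in Theorem \ref{thm1}. Comparing \eqref{Bdecay} with the lower bound in \eqref{harnack}, we see that (B) forces $\Phi<-4\pi/q$. This gives the estimate of $\omega$ in Corollary \ref{cor}.

\subsection{Proof of the estimate of the derivative of the velocity}

We begin with a standard potential estimate, in the spirit of \cite{GW,KTW22}.

\begin{lemma}\label{lem_grad}
Assume \eqref{Lq} and $\omega=O(r^{-\sigma})$ with $0<\sigma\le1$. Then, for $|x_0|=2R\to\infty$,
\begin{equation}\label{grad}
|\nabla v(x_0)|\le C\int_{R^{-3}}^R\osc_{B_\rho(x_0)}\omega\,\frac{d\rho}{\rho}+O(R^{-\sigma}).
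\end{equation}
In particular, $\nabla v=O(r^{-\sigma}\log r)$. The same holds with $o$ in place of $O$ throughout.
\end{lemma}

\begin{proof}
Identify $x$ with $z=x_1+ix_2$. Let $f=\eta(v_1-iv_2)$ with the cut-off function $\eta$ above, extended by zero to the whole plane. Then $\nabla f\in L^q(\re^2)$, and $g=\partial_{\bar z}f$ equals $-i\omega/2$ outside a compact set. The difference between $\partial_zf$ and the Beurling transform of $g$ is an entire function in $L^q$, so it vanishes. Thus
\[
\partial_zf(z_0)=-\frac1\pi\,{\rm p.v.}\!\int_{\re^2}\frac{g(z)}{(z-z_0)^2}\,dx.
\]
The region $|z-z_0|>R$ contributes $O(R^{-\sigma})$, or $o(R^{-\sigma})$ respectively. In $B_R(x_0)$ we subtract $g(z_0)$, and this region contributes at most $C\int_0^R\osc_{B_\rho(x_0)}\omega\,d\rho/\rho$.

Since $|v|\le C|x|$, the interior gradient estimate for $L\omega=0$ on discs of radius $1/R$ gives $|\nabla\omega|\le CR$ in $B_1(x_0)$. So the range $\rho<R^{-3}$ contributes $O(R^{-2})$. As $|\nabla v|\le C(|\partial_zf|+|\omega|)$, the lemma follows.
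\end{proof}

Lemma \ref{lem_grad} completes the proof of Theorem \ref{thm1} (ii), (iii) and of Corollary \ref{cor}. It also gives (i) in case (A), since $r^{-1/2}\log r=o(r^{-2/q})$ for $q>4$. It remains to remove the logarithm in case (B). For this we use that $\psi$ is nearly constant along most level curves of $\omega$.

\begin{lemma}\label{lem_dini}
Assume \eqref{Lq} with $q>2$. In case {\rm(B)} we have $\nabla v=o(r^{-2/q})$.
\end{lemma}

\begin{proof}
We may assume $\omega>0$. By \eqref{Bdecay} and Lemma \ref{lem_grad}, $\nabla v$ is bounded in $\Omega$. Let $|x_0|=2R$ be large, and let $\psi$ be the stream function in $B_R(x_0)$ with $\psi(x_0)=0$. We put $m=R^{-2/q}$, $\kappa=(mR)^{-1}=R^{2/q-1}$, and for $y\in B_1=B_1(0)$,
\[
w(y)=\frac{\omega(x_0+Ry)}{m},\qquad\phi(y)=\frac{\psi(x_0+Ry)}{mR^2},\qquad\mu=\sup_{B_1}w.
\]
By \eqref{Bdecay}, $\mu\to0$ uniformly in $x_0$ as $R\to\infty$; in particular we may assume $\mu\le1$. Lemma \ref{lem_B}, the bound $|v|\le Cr^{1-2/q}$ and interior regularity give
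\begin{equation}\label{scaled}
\begin{gathered}
\Delta\phi=w\ge c\mu,\qquad|\nabla\phi|\le C\quad\mbox{in }B_1,\\
\|\nabla w\|_{L^2(B_1)}\le C\mu,\qquad\|\phi\|_{H^3(B_{3/4})}\le C.
\end{gathered}
\end{equation}

We first estimate the transport term. Let $\xi\in C_0^\infty(B_R(x_0))$ equal $1$ on $B_{R/2}(x_0)$, with $|\nabla\xi|\le C/R$. Integrating by parts and using $\diver v=0$ and \eqref{H1}, we have
\begin{align*}
\int\xi^2|v\cdot\nabla\omega|^2\,dx&=\int\xi^2(v\cdot\nabla\omega)\Delta\omega\,dx\\
&\le C\int_{B_R(x_0)}\Big(|\nabla v|+\frac{|v|}R\Big)|\nabla\omega|^2\,dx\le Cm^2.
\end{align*}
After rescaling, the Schwarz inequality gives
\begin{equation}\label{transport}
\int_{B_{1/2}}|\nabla^\perp\phi\cdot\nabla w|\,dy\le C\kappa.
\end{equation}

Next we show that $Z_\varepsilon=\{y\in B_{1/2};\ |\phi|<\varepsilon\}$ satisfies
\begin{equation}\label{sublevel}
|Z_\varepsilon|\le C\mu^{-2}\varepsilon^{1/3}\qquad(\varepsilon>0).
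\end{equation}
Let $T_\delta(s)=\max\{-\delta,\min\{s,\delta\}\}$, and let $0\le\vartheta\in C_0^\infty(B_{3/4})$ equal $1$ on $B_{1/2}$. By \eqref{scaled}, for $i=1,2$,
\begin{align*}
\int_{\{|\partial_i\phi|<\delta\}}\vartheta(\partial_i^2\phi)^2\,dy&=-\int T_\delta(\partial_i\phi)\,\partial_i(\vartheta\partial_i^2\phi)\,dy\le C\delta,\\
\int_{\{|\phi|<\varepsilon\}}\vartheta|\nabla\phi|^2\,dy&=-\int T_\varepsilon(\phi)\diver(\vartheta\nabla\phi)\,dy\le C\varepsilon.
\end{align*}
Since $\Delta\phi\ge c\mu$, the first line gives $|B_{1/2}\cap\{|\nabla\phi|<\delta\}|\le C\delta\mu^{-2}$. The second gives $|Z_\varepsilon\cap\{|\nabla\phi|\ge\delta\}|\le C\varepsilon\delta^{-2}$. Taking $\delta=\varepsilon^{1/3}$ proves \eqref{sublevel}.

Now let $\rho\le1/4$ and suppose that $d=\osc_{B_\rho}w>0$. By the maximum principle, $w$ has no closed regular level curve in $B_1$. So for almost every $s$ in the interval $w(B_\rho)$, the set $\{w=s\}$ contains an arc in $\overline{B_{1/2}}$ from $B_\rho$ to $\partial B_{1/2}$. Its length is at least $1/4$.

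Let $V(s)$ be the total variation of $\phi$ along $\{w=s\}\cap B_{1/2}$. The coarea formula and \eqref{transport} give $\int V(s)\,ds\le C\kappa$. Hence $V(s)\le C\kappa/d$ on a subset of $w(B_\rho)$ of measure at least $d/2$. Since $|\phi|\le C\rho$ in $B_\rho$, the corresponding arcs lie, apart from an endpoint, in $Z_\varepsilon$ with $\varepsilon=C(\rho+\kappa/d)$. By the coarea formula, \eqref{scaled} and \eqref{sublevel},
\[
\frac d8\le\int_{Z_\varepsilon}|\nabla w|\,dy\le C\mu|Z_\varepsilon|^{1/2}\le C\Big(\rho+\frac\kappa d\Big)^{1/6}.
\]
Therefore $\osc_{B_\rho}w\le C(\rho^{1/6}+\kappa^{1/7})$, and this is trivially true for $1/4<\rho\le1$ as well. Using also $\osc_{B_\rho}w\le\mu$, we conclude that
\[
\int_{R^{-4}}^1\osc_{B_\rho}w\,\frac{d\rho}\rho\le\int_0^1\min\{\mu,C\rho^{1/6}\}\frac{d\rho}\rho+C\kappa^{1/7}\log R\to0
\]
as $R\to\infty$. By \eqref{grad} and \eqref{Bdecay}, $\nabla v(x_0)=o(m)$.
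\end{proof}

This proves (iv), and with it the remaining case of (i). The proof of Theorem \ref{thm1} is complete.

\section{Proof of Theorem \ref{thm3}}

Let $q=2$. By \cite{GW,KPR19}, both $p$ and $v$ converge uniformly at infinity. Adding a constant to $p$, we may assume that $H\to0$.

\begin{lemma}\label{lem_Hflux}
There is a constant $D>0$ such that, for every interval $J$,
\begin{equation}\label{D}
\int_{\{H\in J\}}|\nabla H|^2\,dx\le D|J|.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{L}, $\diver(\nabla H-(H-s)v)=\omega^2$. We integrate this over $\{H>s\}$ if $s>0$, and over $\{H<s\}$ if $s<0$. These sets are bounded, so for almost every $s$,
\[
\int_{\{H=s\}}|\nabla H|\,d\mathcal H^1\le\int_\Omega\omega^2\,dx+\int_S\big(|\nabla H|+2\|H\|_{L^\infty(\Omega)}|v|\big)\,d\mathcal H^1.
\]
The coarea formula gives \eqref{D}.
\end{proof}

In the following Caccioppoli inequality the velocity does not appear. Its last term vanishes when the cut-off function depends on $H$ alone.

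\begin{lemma}\label{lem_cacc}
Let $t>0$ and $w=(\omega-t)_+$. Let $\zeta\ge0$ be Lipschitz, and let $U$ be a bounded open subset of $\Omega$ with $\zeta w=0$ on $\partial U$. Then
\[
\int_U|\nabla(\zeta w)|^2\,dx\le3\int_Uw^2|\nabla\zeta|^2\,dx+2\int_Uw\zeta\,|\nabla^\perp H\cdot\nabla\zeta|\,dx.
\]
\end{lemma}

\begin{proof}
Testing $L\omega=0$ with $1_U\zeta^2w$ and using $\diver v=0$, we have
\[
\int_U|\nabla(\zeta w)|^2\,dx=\int_Uw^2|\nabla\zeta|^2\,dx+\int_Uw^2\zeta\,v\cdot\nabla\zeta\,dx.
\]
Where $w>0$, the second identity in \eqref{basic} gives
\[
w^2\zeta\,v\cdot\nabla\zeta=\frac w\omega\Big(w\nabla\zeta\cdot\nabla(\zeta w)-w^2|\nabla\zeta|^2+w\zeta\,\nabla^\perp H\cdot\nabla\zeta\Big).
\]
Since $0<w/\omega\le1$, Young's inequality finishes the proof.
\end{proof}

\begin{lemma}\label{lem_area}
Let $B=B_R(x_0)\subset\Omega$. Suppose that $\omega(x_0)=M>0$ and $\omega\le2M$ in $B$. Then $A=B\cap\{\omega>M/4\}$ satisfies
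\[
|A|\ge cR^2\min\{1,\sqrt{M/D}\}
\]
with an absolute constant $c>0$.
\end{lemma}

\begin{proof}
All constants in this proof are absolute. Put $a=|A|/R^2$. We use the following elementary fact. If $f$ is Lipschitz with compact support, and $f\ge\lambda>0$ on a path of diameter $\ell$, then
\begin{equation}\label{perim}
\lambda\ell\le\int_{\re^2}|\nabla f|\,dx.
\end{equation}
It follows by integrating along the lines orthogonal to a chord of length $\ell$.

\smallskip
\emph{Step 1.} We find a long path in $A$ on which $H$ oscillates by at most $CaD$. For $k\ge1$ let
\[
t_k=M\big(\tfrac12-2^{-k-2}\big),\qquad R_k=R\big(\tfrac14+2^{-k-1}\big),\qquad\ell_k=2^{-k-3}R.
\]
Call a path $k$-admissible if it lies in $\{\omega>t_k\}\cap B_{R_k}(x_0)$ and has diameter at least $\ell_k$. Let $s_k$ be the infimum of $\osc_\Gamma H$ over all $k$-admissible paths $\Gamma$. By the maximum principle, $x_0$ is joined to $\partial B_{R/8}(x_0)$ inside $\{\omega>M/2\}$. Hence admissible paths exist for all $k$, and $s_k\le\osc_BH<\infty$. We claim that
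\begin{equation}\label{rec}
s_k^2\le C_1\,16^k\,aD\,(s_k+s_{k+1}).
\end{equation}

We may assume $s_k>0$. Choose a $(k+1)$-admissible path $\Gamma$ with $\osc_\Gamma H\le s_k+s_{k+1}$. Cover $H(\Gamma)$ by $N\le5(s_k+s_{k+1})/s_k$ consecutive closed intervals $J_j$ of length $s_k/4$. Let $J_j^*$ be the concentric open interval of triple length. Let $\chi_j$ be the piecewise linear function which equals $1$ on $J_j$ and $0$ outside $J_j^*$.

Let $U_j$ be the union of those components of
\[
\{\omega>t_k,\ H\in J_j^*\}\cap B_{R_k}(x_0)
\]
which meet $\Gamma$. Since $|J_j^*|<s_k$, no component contains a $k$-admissible path. So each of them has diameter at most $\ell_k<R_k-R_{k+1}$, and $\overline{U_j}\subset B_{R_k}(x_0)$. Consequently $\chi_j(H)(\omega-t_k)_+$ vanishes on $\partial U_j$.

Put $f_j=1_{U_j}\chi_j(H)(\omega-t_k)_+$. Lemma \ref{lem_cacc} with $\zeta=\chi_j(H)$ and \eqref{D} give
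\[
\int|\nabla f_j|^2\,dx\le\frac{CM^2D}{s_k}.
\]
On $\Gamma$ we have $\sum_jf_j\ge t_{k+1}-t_k=2^{-k-3}M$. Each point of $A$ belongs to at most three of the sets $U_j\subset A$. Hence \eqref{perim} and the Schwarz inequality imply
\[
4^{-k}MR\le C\sum_j|U_j|^{1/2}\Big(\frac{M^2D}{s_k}\Big)^{1/2}\le CM\Big(\frac{N|A|D}{s_k}\Big)^{1/2},
\]
which gives \eqref{rec}.

Now $y_k=s_k/(C_1aD)$ satisfies $y_{k+1}\ge y_k(16^{-k}y_k-1)$. If $y_1\ge17\cdot16$, then $y_k\ge17\cdot16^k$ for all $k$ by induction. This contradicts the boundedness of $s_k$. Therefore $s_1<C_2aD$.

\smallskip
\emph{Step 2.} Let $K\ge C_2$. By Step 1 there are an interval $J$ of length $KaD$ and a $1$-admissible path $\Gamma$ with $H(\Gamma)\subset J$. This path lies in $B_{R/2}(x_0)\cap\{\omega>3M/8\}$ and has diameter at least $R/16$. Define $J^*$ and $\chi$ from $J$ as in Step 1. Take $0\le\xi\in C_0^\infty(B)$ with $\xi=1$ on $B_{R/2}(x_0)$, $\xi\le1$ and $|\nabla\xi|\le C/R$.

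We apply Lemma \ref{lem_cacc} with $t=M/4$, $\zeta=\xi\chi(H)$ and $U=B$. Since $\nabla^\perp H\cdot\nabla\zeta=\chi(H)\nabla^\perp H\cdot\nabla\xi$, the bound \eqref{D} gives
\begin{align*}
\int_B|\nabla(\zeta w)|^2\,dx
&\le CM^2\Big(a+\frac{D}{|J|}\Big)+\frac{CM}R\int_{A\cap\{H\in J^*\}}|\nabla H|\,dx\\
&\le CM^2\Big(a+\frac1{Ka}\Big)+CK^{1/2}MaD.
\end{align*}
On the other hand, $\zeta w\ge M/8$ on $\Gamma$, and $\zeta w=0$ outside $A$. By \eqref{perim} and the Schwarz inequality, the left-hand side is at least $cM^2/a$. We fix $K$ so large that the term $CM^2/(Ka)$ is absorbed. Then $M\le Ca^2(M+D)$, which is the assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Let $R>r_1$, and suppose first that $0<M(R)\le2M(2R)$. Choose $x_0$ with $|x_0|=2R$ and $|\omega(x_0)|=M(2R)$. After a reflection we may assume $\omega(x_0)>0$. Since $|\omega|\le M(R)$ in $B_R(x_0)$, Lemma \ref{lem_area} applies with $M=M(2R)$. As $M(2R)$ is bounded, it yields
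\[
M(2R)^{5/2}R^2\le CM(2R)^2|A|\le C\int_{|x|>R}\omega^2\,dx.
\]
In the remaining case, $M(2R)\le M(R)/2$. Thus $Y(R)=R^{4/5}M(R)$ always satisfies
\[
Y(2R)\le\max\Big\{2^{-1/5}Y(R),\ C\Big(\int_{|x|>R}\omega^2\,dx\Big)^{2/5}\Big\}.
\]
The integral tends to zero, so $Y(2^n)\to0$ as $n\to\infty$. Since $M$ is nonincreasing, $\omega=o(r^{-4/5})$. The estimate of $\nabla v$ follows from Lemma \ref{lem_grad}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Am} C. J. Amick, \emph{On Leray's problem of steady Navier-Stokes flow past a body in the plane}, Acta Math. \textbf{161} (1988), 71--130.

\bibitem{GW} D. Gilbarg and H. F. Weinberger, \emph{Asymptotic properties of steady plane solutions of the Navier-Stokes equations with bounded Dirichlet integral}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{5} (1978), 381--404.

\bibitem{GuWi} J. Guillod and P. Wittwer, \emph{Optimal asymptotic behavior of the vorticity of a viscous flow past a two-dimensional body}, arXiv:1506.09029.

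\bibitem{Ha} G. Hamel, \emph{Spiralf\"ormige Bewegungen z\"aher Fl\"ussigkeiten}, Jahresber. Deutsch. Math.-Verein. \textbf{25} (1917), 34--60.

\bibitem{KPR19} M. Korobkov, K. Pileckas and R. Russo, \emph{On convergence of arbitrary D-solution of steady Navier-Stokes system in 2D exterior domains}, Arch. Ration. Mech. Anal. \textbf{233} (2019); arXiv:1802.04656.

\bibitem{KPR20} M. Korobkov, K. Pileckas and R. Russo, \emph{On the steady Navier-Stokes equations in 2D exterior domains}, J. Differential Equations \textbf{269} (2020); arXiv:1711.02400.

\bibitem{KTW22} H. Kozono, Y. Terasawa and Y. Wakasugi, \emph{Asymptotic properties of steady and nonsteady solutions to the 2D Navier-Stokes equations with finite generalized Dirichlet integral}, arXiv:1903.09969.

\bibitem{KTW21} H. Kozono, Y. Terasawa and Y. Wakasugi, \emph{Asymptotic behavior of solutions to elliptic and parabolic equations with unbounded coefficients of the second order in unbounded domains}, arXiv:2004.13468.

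\bibitem{KTW24} H. Kozono, Y. Terasawa and Y. Wakasugi, \emph{Asymptotic behavior of solutions to elliptic equations in 2D exterior domains}, arXiv:2406.12245.

\bibitem{Sa} L. I. Sazonov, \emph{Asymptotic behavior of the solution to the two-dimensional stationary problem of flow past a body far from it}, Math. Notes \textbf{65} (1999), 202--207.

\end{thebibliography}

\end{document}
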